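\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\DeclareMathOperator{\Iso}{Iso}
\renewcommand{\qedsymbol}{$\lozenge$}

\title[Polish groups as stabilizers]{A short proof that Polish groups are stabilizers of closed sets in the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melleray showed that each Polish group is the isometry group of a closed subset $F$ of the Urysohn space $\U$ whose isometries all extend uniquely to $\U$. We give a short proof, in which $F$ is the union of a sequence of orbit closures in Kat\v{e}tov's standard model of $\U$. The Gao--Kechris theorem, which says that every Polish group is the isometry group of a Polish metric space, was the starting point of the earlier proof; here it comes out as a consequence.
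\end{abstract}

\maketitle

\section{Introduction}

Up to isometry, there is exactly one complete separable metric space which contains a copy of every separable metric space and in which every isometry between finite subsets extends to an isometry of the whole space. This is Urysohn's space $\U$ \cite{Urysohn}. Using Kat\v{e}tov's construction of $\U$ \cite{Katetov}, Uspenskij \cite{Uspenskij} embedded every Polish group in $\Iso(\U)$.

Gao and Kechris \cite{GK} then showed that every Polish group is isomorphic to the full isometry group of a Polish metric space. They also realized it as the simultaneous stabilizer of countably many closed subsets of $\U$, and asked whether one subset is enough. Writing
$$\Iso(\U,F)=\{\varphi\in\Iso(\U)\colon \varphi(F)=F\},$$
we can state the answer, obtained in \cite{Mel1}, as follows.

\begin{thm}[Melleray]\label{main}
Every Polish group $G$ is topologically isomorphic to $\Iso(F)$ for some closed $F\subseteq\U$ such that each isometry of $F$ extends to exactly one isometry of $\U$. Moreover, $G$ is topologically isomorphic to $\Iso(\U,F)$.
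\end{thm}

The only earlier proof that we know of is the one in \cite{Mel1}. It first invokes the Gao--Kechris theorem to write $G=\Iso(X)$. It then proves that the Kat\v{e}tov maps supported by at most $i$ points form a complete space, and uses this to build over $X$ a modified Kat\v{e}tov tower, with complete bounded levels and additional fixed points. Finally, it selects a sequence of fixed points that records the levels. Other proofs of the Gao--Kechris theorem are given by Melleray \cite{Mel2} and Niemiec \cite{Niemiec}; they could replace the first of these steps, but leave the others to be done.

The proof below needs neither the Gao--Kechris theorem, nor the completeness result, nor a modified tower. We build the ordinary Kat\v{e}tov tower over $G$ itself and fix a dense sequence $(z_n)$ in it. We then choose points $a_n$, each one attached at a large distance to just two points, $a_{n-1}$ and $z_n$, and let $F$ be the union of their orbit closures. Because of the first attachment, an element of $G$ which approximates an isometry at $a_n$ also approximates it at the earlier points of the chain. Because of the second, it approximates it near $z_n$. This one argument determines both $\Iso(F)$ and $\Iso(\U,F)$.

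Two of the ideas are borrowed. Marking pieces of a space by means of remote points, at distances which tell them apart, comes from \cite{GK} and \cite{Mel1}. Cutting an isometry group down to $G$ by adding orbit closures of Kat\v{e}tov maps is the method of \cite{Mel2}, where the maps encode finite tuples of the original space. Our contribution is the chain of maps with two-point supports running through the whole tower.

\section{Notations and definitions}\label{notations}

A distance-preserving map is called \emph{isometric}, and an \emph{isometry} if it is also surjective. The group $\Iso(X)$ of isometries of a metric space $X$ carries the topology of pointwise convergence. For nonempty $B,C\subseteq X$ we write $d(B,C)=\inf\{d(b,c)\colon b\in B,\ c\in C\}$.

We use three textbook facts (see \cite{BK} or \cite{Kechris}):
\begin{itemize}
\item a Polish group has a compatible left-invariant metric bounded by $1$ (Birkhoff--Kakutani);
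\item $\Iso(X)$ is a Polish group when $X$ is complete and separable;
\item a subgroup of a Polish group which is Polish in the induced topology is closed.
\end{itemize}

A \emph{Kat\v{e}tov map} on $X$ is a function $f\colon X\to\R$ satisfying
$$|f(x)-f(y)|\le d(x,y)\le f(x)+f(y)\qquad(x,y\in X).$$
It is \emph{supported} by a finite set $S\subseteq X$ if $f(x)=\min_{s\in S}(f(s)+d(x,s))$ for all $x$. Let $E(X,\omega)$ be the space of finitely supported Kat\v{e}tov maps, with the supremum metric. Identifying $x$ with $d(x,\cdot)$ makes $X$ a subspace of $E(X,\omega)$, and then $d(x,f)=f(x)$ for $x\in X$ and $f\in E(X,\omega)$. The classical construction of $\U$ reads as follows.

\begin{thm}[Kat\v{e}tov \cite{Katetov}, Urysohn \cite{Urysohn}]\label{tower}
Let $X_0$ be a nonempty separable metric space, and put $X_{n+1}=E(X_n,\omega)$. Then the completion of $\bigcup_n X_n$ is isometric to $\U$.
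\end{thm}

We also recall how a group acts on this tower \cite{Uspenskij}. Let $G$ be a Polish group with identity $e$. Take $X_0=G$, with a compatible left-invariant metric bounded by $1$, and let $G$ act on it by left translations. An isometric action on $X_n$ extends to one on $X_{n+1}$ by the formula $(gf)(x)=f(g^{-1}x)$. If $f$ is supported by $S$, then $(gf)(x)=\min_{s\in S}(f(s)+d(x,gs))$, whence
$$d(gf,hf)\le\max_{s\in S}d(gs,hs)\qquad(g,h\in G).$$
By induction, all orbit maps $g\mapsto gx$ on $X_n$ are continuous and all orbits have diameter at most $1$. Both properties pass to the completion of $\bigcup_n X_n$, which we identify with $\U$. To sum up:
\begin{quote}
\emph{$G$ acts on $\U$ by isometries, each $X_n$ is invariant, the orbit maps are continuous, and every orbit has diameter at most $1$.}
\end{quote}

\section{Proof of the main theorem}

Let $G$ and $X_0\subseteq X_1\subseteq\dots\subseteq\U$ be as above; closures are taken in $\U$.

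Fix a sequence $(z_n)_{n\ge1}$ such that $z_n\in X_{n-1}$ and every tail of the sequence is dense in $\U$. (List a countable dense subset of $\bigcup_n X_n$, each point infinitely often, and delay the terms as needed by inserting copies of $e$.)

We define points $a_n\in X_{n+1}$ and numbers $r_n$ recursively, starting from $a_0=e$ and $r_0=1$. For $n\ge1$, choose $r_n>\max\{r_{n-1},d(a_{n-1},z_n)\}$. The function $r_n+\min\{d(\cdot,a_{n-1}),d(\cdot,z_n)\}$ on $X_n$ is $1$-Lipschitz, and it is a Kat\v{e}tov map because $2r_n\ge d(a_{n-1},z_n)$. It is supported by $\{a_{n-1},z_n\}$, so it is a point of $X_{n+1}$, which we call $a_n$. By continuity,
\begin{equation}\label{chain}
d(y,a_n)=r_n+\min\{d(y,a_{n-1}),\,d(y,z_n)\}\qquad(n\ge1,\ y\in\overline{X_n}).
\end{equation}
In particular, $d(a_{n-1},a_n)=d(z_n,a_n)=r_n$. Now put
$$F_n=\overline{Ga_n},\qquad F=\bigcup_{n\ge0}F_n .$$
Each $F_n$ is a $G$-invariant subset of $\overline{X_{n+1}}$ of diameter at most $1$. Since $X_n$ is invariant, \eqref{chain} gives
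\begin{equation}\label{far}
d(F_n,\overline{X_n})\ge r_n>1\qquad(n\ge1).
\end{equation}

\begin{lem}\label{layers}
The set $F$ is closed, and every isometry of $F$ maps $F_n$ onto itself for all $n\ge2$.
\end{lem}

\begin{proof}
For $m<n$ we have $F_m\subseteq\overline{X_n}$, so $d(F_m,F_n)\ge r_n>1$ by \eqref{far}; also $d(F_{n-1},F_n)=r_n$. Hence $F$ is closed, and two points of $F$ lie in the same $F_n$ exactly when their distance is at most $1$. An isometry of $F$ therefore permutes the sets $F_n$. For $n=0,1,2,3,\dots$, the distances $d(F_n,F\setminus F_n)$ are $r_1,r_1,r_2,r_3,\dots$, and $(r_n)$ is strictly increasing. So the permutation fixes every $n\ge2$.
\end{proof}

The theorem rests on the following approximation lemma.

\begin{lem}\label{approx}
Let $F\subseteq A\subseteq\U$, and let $\varphi\colon A\to\U$ be an isometric map with $\varphi(a_n)\in F_n$ for all $n\ge2$. Then there is a sequence $(g_k)$ in $G$ such that $g_kx\to\varphi(x)$ for every $x\in A$.
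\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be either $F$ or $\U$. The action of $G$ defines a continuous homomorphism $\rho_A\colon G\to\Iso(A)$. It is a topological embedding, since $G=X_0\subseteq A$ and evaluation at $e$ recovers $g$ from $\rho_A(g)$. Its image is thus a Polish subgroup of $\Iso(A)$, and so is closed.

Each $\rho_A(g)$ maps $F$ onto itself. Conversely, if $\varphi\in\Iso(A)$ maps $F$ onto itself, then Lemmas \ref{layers} and \ref{approx} show that $\varphi$ lies in the closure of $\rho_A(G)$, hence in $\rho_A(G)$. Therefore
$$\rho_F\colon G\to\Iso(F)\qquad\text{and}\qquad\rho_\U\colon G\to\Iso(\U,F)$$
are isomorphisms of topological groups. The restriction map from $\Iso(\U,F)$ to $\Iso(F)$ equals $\rho_F\circ\rho_\U^{-1}$, so it is bijective. As any isometry of $\U$ extending an isometry of $F$ belongs to $\Iso(\U,F)$, such an extension exists and is unique.
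\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
For $g\in G$ write $\delta_n(g)=d(ga_n,\varphi(a_n))$. Since $g$ and $\varphi$ preserve distances, the triangle inequality gives
\begin{equation}\label{triangle}
d(g^{-1}\varphi(x),a_n)=d(\varphi(x),ga_n)\le d(x,a_n)+\delta_n(g)\qquad(x\in A).
\end{equation}

\emph{Step 1: $\delta_{n-1}(g)\le\delta_n(g)$ for all $n\ge3$ and $g\in G$.}

The point $y=g^{-1}\varphi(a_{n-1})$ lies in $F_{n-1}\subseteq\overline{X_n}$, so $d(y,a_{n-1})=\delta_{n-1}(g)\le1$. On the other hand $d(y,z_n)>1$ by \eqref{far}, because $z_n\in X_{n-1}$. Using \eqref{chain}, and then \eqref{triangle} with $x=a_{n-1}$, we get
$$r_n+\delta_{n-1}(g)=d(y,a_n)\le r_n+\delta_n(g).$$

For each $k\ge2$ we have $\varphi(a_k)\in\overline{Ga_k}$, so we may pick $g_k\in G$ with $\delta_k(g_k)<1/k$. By Step 1, $\delta_n(g_k)<1/k$ whenever $2\le n\le k$.

\smallskip
\emph{Step 2: $g_kx\to\varphi(x)$ for all $x\in A$.}

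Let $0<\varepsilon<1/3$. Since $\bigcup_n X_n$ and all tails of $(z_n)$ are dense, there are $n\ge2$ and $w\in X_{n-1}$ such that
$$d(x,z_n)<\varepsilon\qquad\text{and}\qquad d(w,\varphi(x))<\varepsilon .$$
Take any $k\ge\max\{n,1/\varepsilon\}$ and put $y=g_k^{-1}w\in X_{n-1}$. We have $d(x,a_n)<r_n+\varepsilon$ and $\delta_n(g_k)<\varepsilon$, so \eqref{triangle} yields
$$d(y,a_n)<\varepsilon+d(g_k^{-1}\varphi(x),a_n)<r_n+3\varepsilon .$$
By \eqref{chain}, $y$ is at distance less than $3\varepsilon$ from $a_{n-1}$ or from $z_n$. But $d(y,a_{n-1})>1$ by \eqref{far}, so $d(y,z_n)<3\varepsilon$. Since $g_ky=w$, it follows that
\[
d(g_kx,\varphi(x))\le d(x,z_n)+d(z_n,y)+d(w,\varphi(x))<5\varepsilon.\qedhere
\]
\end{proof}

\end{document}
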